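\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\RR{\overline{{\mathbb R}^n}}
\def\card{\operatorname{card}}
\def\capacity{\operatorname{cap}}
\def\supp{\operatorname{supp}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Julia sets of quasiregular maps]{A short proof that Julia sets of
quasiregular maps are non-empty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergweiler proved that a quasiregular self-map of the $n$-sphere has a
non-empty Julia set if its degree exceeds its inner dilatation. We deduce this
from a change of variables, an integration by parts and the Poincar\'e
inequality. The method also shows that the Julia set has positive capacity, as
Bergweiler conjectured.
\end{abstract}
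\maketitle

\section{Introduction and main results}\label{intro}
The dilatation of the iterates of a quasiregular map may be unbounded, and then
normal families are no longer a suitable basis for an iteration theory. Sun and
Yang~\cite{SunYang} found a substitute in dimension two: they defined the Julia
set by requiring that the forward orbit of each neighborhood covers almost the
whole sphere. Bergweiler~\cite{B1} carried this approach over to self-maps $f$
of $\RR=\R^n\cup\{\infty\}$ for all $n\geq2$. His basic assumption is that the
degree $\deg(f):=\max_y\card f^{-1}(y)$ is larger than the inner dilatation
$K_I(f)$, whose definition is given in section~\ref{quasi}. The purpose of this
note is to give a short proof of the theorem on which his theory rests.

Its statement involves capacity. If $F$ is a compact subset of a bounded open
set $G\subset\R^n$, let
\[
\capacity(G,F):=\inf\left\{\int_G|\nabla\varphi|^n\,dx:\
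\varphi\in C_0^\infty(G),\ \varphi\geq0,\ \varphi\geq1\text{ on }F\right\}.
\]
Whether this number vanishes does not depend on $G$
\cite[Lemma~III.2.2]{Rickman}, and we write $\capacity F=0$ or $\capacity F>0$
accordingly. The distinction is M\"obius invariant and so makes sense for
compact subsets of $\RR$, with $\capacity\RR>0$. We write $f^k$ for the $k$-th
iterate of $f$ and put $O^+(U):=\bigcup_{k\geq1}f^k(U)$. Throughout,
neighborhoods are open and quasiregular maps are non-constant.

\begin{theorem}[{\cite[Theorem~1.1]{B1}}]\label{thm1}
If $f:\RR\to\RR$ is quasiregular and $\deg(f)>K_I(f)$, then some point
$x\in\RR$ has the property that
\begin{equation}\label{blow}
\capacity\!\left(\RR\setminus O^+(U)\right)=0
\quad\text{for all neighborhoods $U$ of $x$.}
\end{equation}
\end{theorem}

\begin{definition}[\cite{B1}]
The \emph{Julia set} $J(f)$ consists of the points $x$ with
property~\eqref{blow}.
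\end{definition}

So $J(f)$ is closed, and the theorem asserts that it is not empty. The proof in
\cite[Sections~3--6]{B1} goes through value distribution theory. It refines an
estimate of Mattila and Rickman~\cite{MR} for averages of counting functions,
using path lifting, V\"ais\"al\"a's inequality, a comparison lemma for moduli,
spherical symmetrization and the extremality of the Gr\"otzsch condenser, and
then compares averages over different spheres.

We need none of these tools. Let $Tu(y)$ be the average of a function $u$ over
the preimages of $y$. One integration by parts shows that $T$ multiplies
$\int|\nabla u|^n$ by at most $K_I(f)/\deg(f)$. Hence $T^ku$ becomes nearly
constant. If $u$ is supported in an open set whose forward orbit omits a set of
positive capacity, then $T^ku$ vanishes on that set, so the constant is nearly
zero. If $J(f)$ were empty, the function $1$ would be a finite sum of such
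functions $u$. But $T1=1$.

A small addition to this argument gives a stronger conclusion.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem~\ref{thm1} we have $\capacity J(f)>0$.
\end{theorem}

This was conjectured in \cite[Section~1]{B1}. It was known if $f$ is Lipschitz
continuous or has no branch points in $J(f)$
\cite[Theorems~1.7 and~1.8]{B1}, if $f$ is uniformly quasiregular~\cite{FN}, and
if $n=2$~\cite{B2}. We are not aware of an earlier proof of the general case.

The ingredients of our proof are not new. Summing a Sobolev function over
preimages is a standard device \cite[Lemmas~14.30 and~14.31]{HKM}, extended to
differential forms in~\cite{KP}, and Lemma~\ref{lemT} below is a version for
functions of Martio's capacity inequality~\cite{Martio}. Lemma~\ref{lemC} is a
simple case of Maz'ya's capacitary Poincar\'e inequality~\cite{Mazya}. We prove
both lemmas in full. The idea of iterating $T$ on a Sobolev space and tracking
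mean values was used by Dinh and Sibony~\cite{DS} for meromorphic maps of large
topological degree. In quasiregular dynamics the closest work is that of Okuyama
and Pankka~\cite{OP}; see also \cite[Section~5]{Kangasniemi}. For uniformly
quasiregular maps they construct an equilibrium measure by nonlinear potential
theory, and they use the decay of $\nabla T^ku$ to prove that preimages
equidistribute outside a set of dimension at most $n-1$. What we add is that this
decay, combined with a partition of unity, leads directly to~\eqref{blow},
without an invariant measure, an invariant conformal structure or a uniform bound
on the dilatation.

Section~\ref{quasi} lists the facts about quasiregular maps that we use. The two
lemmas are proved in sections~\ref{averages} and~\ref{means}, and
Theorem~\ref{thm1} follows in section~\ref{proof1}. Section~\ref{proof2} is
needed only for Theorem~\ref{thm2}.

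\section{Quasiregular maps}\label{quasi}
We identify $\RR$ with the unit sphere $S\subset\R^{n+1}$ by stereographic
projection. Gradients and $L^p$-norms refer to the spherical metric and its
volume $m$. As the projection is conformal, it changes neither dilatations nor
the integral $\int|\nabla u|^n$.

Let $f:S\to S$ be continuous and of Sobolev class $W^{1,n}$. Write $J_f$ for its
Jacobian and $s_1\geq\dots\geq s_n$ for the singular values of $Df$. The map is
\emph{quasiregular} if $s_1^n\leq K_OJ_f$ a.e.\ for some constant $K_O$. Its
\emph{inner dilatation} $K_I(f)$ is then the least $K\geq1$ with
$J_f\leq Ks_n^n$ a.e. From now on $f$ is quasiregular and
\[
N:=\deg(f),\qquad K:=K_I(f),\qquad \lambda:=(K/N)^{1/n}.
\]
The hypothesis of our theorems is that $\lambda<1$.

We use the following basic facts \cite[Section~I.4]{Rickman}. The map $f$ is
open, almost every point has exactly $N$ preimages, and the change of variables
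formula
\begin{equation}\label{area}
\int_S u\,J_f\,dm=\int_S\ \sum_{x\in f^{-1}(y)}u(x)\,dm(y)
\end{equation}
holds for bounded measurable functions $u$.

Put $W:=W^{1,n}(S)\cap L^\infty(S)$. For $u\in W$ and a smooth $(n-1)$-form
$\alpha$ we have
\begin{equation}\label{stokes}
\int_S u\,f^*(d\alpha)=-\int_S du\wedge f^*\alpha .
\end{equation}
For smooth $u$ and $f$ this is Stokes' theorem. In general, approximate $u$ in
$W^{1,n}$ and boundedly a.e., and $f$ in $W^{1,n}$ and uniformly (mollify and
project back to $S$). The pull-backs of $d\alpha$ and $\alpha$ then converge in
$L^1$ and $L^{n/(n-1)}$, respectively, so \eqref{stokes} passes to the limit.

\section{Averages over preimages}\label{averages}
For $u\in L^\infty(S)$ put
\[
Tu(y):=\frac1N\sum_{x\in f^{-1}(y)}u(x).
\]
By~\eqref{area} this respects equality a.e., so $T$ is a linear operator on
$L^\infty(S)$, and $T1=1$. If $u$ vanishes outside a compact set $E$, then $Tu$
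vanishes outside $f(E)$. Applying~\eqref{area} to $u\cdot(h\circ f)$, with $h$
continuous, gives
\begin{equation}\label{adjoint}
\int_S (Tu)\,h\,dm=\frac1N\int_S u\,(h\circ f)\,J_f\,dm .
\end{equation}

\begin{lemma}\label{lemT}
If $u\in W$, then $Tu\in W$ and $\|\nabla Tu\|_n\leq\lambda\|\nabla u\|_n$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a smooth $(n-1)$-form and $p:=n/(n-1)$. Almost everywhere we
have either $Df=0$ or $s_n>0$, and in the latter case
\[
|f^*\alpha|\leq s_1\cdots s_{n-1}\,|\alpha\circ f|
=\frac{J_f}{s_n}\,|\alpha\circ f|
\leq K^{1/n}J_f^{1/p}\,|\alpha\circ f| .
\]
Hence \eqref{adjoint}, with $u=1$ and $h=|\alpha|^p$, yields
$\|f^*\alpha\|_p\leq K^{1/n}N^{1/p}\|\alpha\|_p$. By \eqref{adjoint},
\eqref{stokes} and H\"older's inequality,
\[
\left|\int_S (Tu)\,d\alpha\right|
=\frac1N\left|\int_S u\,f^*(d\alpha)\right|
=\frac1N\left|\int_S du\wedge f^*\alpha\right|
\leq\lambda\,\|\nabla u\|_n\|\alpha\|_p .
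\]
Since $L^n$ is the dual of $L^p$, the distributional gradient of $Tu$ lies in
$L^n$ and has norm at most $\lambda\|\nabla u\|_n$.
\end{proof}

\section{Capacity and mean values}\label{means}
Let $M(v)$ denote the mean value of $v$ over $S$. The Poincar\'e inequality
states that, with $P$ depending only on $n$,
\begin{equation}\label{poincare}
\|v-M(v)\|_n\leq P\,\|\nabla v\|_n\quad\text{for }v\in W^{1,n}(S).
\end{equation}

\begin{lemma}\label{lemC}
Let $F\neq S$ be compact with $\capacity F>0$. There is a constant $C(F)$ such
that $|M(v)|\leq C(F)\|\nabla v\|_n$ for every $v\in W$ which vanishes a.e.\ in
some neighborhood of $F$.
\end{lemma}

\begin{proof}
After a rotation, $F$ lies in a bounded open set $G\subset\R^n$. Fix
$\eta\in C_0^\infty(G)$ with $0\leq\eta\leq1$ and $\eta=1$ near $F$. We may
suppose that $M(v)\neq0$ and, by scaling, that $M(v)=1$. The function
$w:=\eta\,|1-v|$ has compact support in $G$ and equals $1$ near $F$, so its
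mollifications compete in the definition of $\capacity(G,F)$.
By~\eqref{poincare},
\[
0<\capacity(G,F)^{1/n}\leq\|\nabla w\|_n
\leq\left(1+P\|\nabla\eta\|_\infty\right)\|\nabla v\|_n .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}
We show that
\begin{equation}\label{zero}
\lim_{k\to\infty}M(T^ku)=0
\quad\text{if }u\in C^\infty(S)\text{ and }\supp u\cap J(f)=\emptyset .
\end{equation}
As $M(T^k1)=1$ for all $k$, this implies that $J(f)\neq\emptyset$.

By the definition of $J(f)$, the compact set $\supp u$ is covered by finitely
many non-empty open sets $U_1,\dots,U_l$ for which the sets
$F_j:=S\setminus O^+(U_j)$ have positive capacity. The $F_j$ are compact because
$f$ is open. Using a partition of unity, write $u=u_1+\dots+u_l$ with
$u_j\in C_0^\infty(U_j)$. For $k\geq1$ the function $T^ku_j$ vanishes outside
the compact subset $f^k(\supp u_j)$ of $O^+(U_j)$, and hence near $F_j$.
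Lemmas~\ref{lemC} and~\ref{lemT} give
\[
|M(T^ku)|\leq\sum_{j=1}^l C(F_j)\,\|\nabla T^ku_j\|_n
\leq\lambda^k\sum_{j=1}^l C(F_j)\,\|\nabla u_j\|_n ,
\]
and \eqref{zero} follows since $\lambda<1$.\qed

\section{Proof of Theorem~\ref{thm2}}\label{proof2}
We first show that there is a constant $C$, depending only on $f$, such that
\begin{equation}\label{drift}
|M(Tv)-M(v)|\leq C\,\|\nabla v\|_n\quad\text{for }v\in W.
\end{equation}
Choose $L$ so large that the set $E:=\{x:J_f(x)>L\}$ satisfies
$\int_EJ_f\,dm<m(S)$. By~\eqref{area}, the integer-valued function
$y\mapsto\card(E\cap f^{-1}(y))$ has mean value less than~$1$, so it vanishes on
a set $A$ with $m(A)>0$. Points of $A$ have no preimages in $E$. Thus, by
\eqref{area} again,
\[
\int_A|Tw|\,dm\leq\frac1N\int_{S\setminus E}|w|\,J_f\,dm\leq L\|w\|_1
\quad\text{for }w\in L^\infty(S).
\]
For $w=v-M(v)$ we have $Tw=Tv-M(v)$, and so
\[
m(A)\,|M(Tv)-M(v)|\leq\|Tv-M(Tv)\|_1+L\,\|v-M(v)\|_1 .
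\]
Now \eqref{drift} follows from H\"older's inequality, \eqref{poincare} and
Lemma~\ref{lemT}.

Let $u\in C^\infty(S)$ vanish near $J(f)$. Using \eqref{zero}, then
\eqref{drift} with $v=T^ku$, and then Lemma~\ref{lemT}, we obtain
\begin{equation}\label{final}
|M(u)|\leq\sum_{k=0}^\infty|M(T^{k+1}u)-M(T^ku)|
\leq\frac{C}{1-\lambda}\,\|\nabla u\|_n .
\end{equation}

Suppose that $\capacity J(f)=0$. After a rotation, $J(f)$ lies in a bounded open
set $G\subset\R^n$, and there are $\varphi_j\in C_0^\infty(G)$ with
$\varphi_j\geq1$ on $J(f)$ and $\|\nabla\varphi_j\|_n\to0$. Fix a smooth
function $\psi:\R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on
$[1/2,\infty)$. The functions $u_j:=\psi\circ\varphi_j$ vanish near $J(f)$ and
satisfy $\|\nabla u_j\|_n\to0$. On the other hand, $u_j=1$ outside $G$, so
$M(u_j)\geq m(S\setminus G)/m(S)>0$. This contradicts~\eqref{final}.\qed

\end{document}
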